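# Li–Yorke sensitivity with and without transitive compactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Khilko, Kolyada and Zhang proved that a transitive compact system is Li–Yorke sensitive, and multi-sensitive if it is not proximal. They asked whether every non-minimal M-system is Li–Yorke sensitive. We strengthen their theorem and answer their question. Transitive compactness at a single transitive point forces non-tameness, even for proximal systems. Every non-minimal M-system, transitive compact or not, has a δ-scrambled Cantor set in every nonempty open set. If it is invertible, it is Li–Yorke sensitive at a generic point. "Generic" cannot be replaced by "every": we construct a Devaney chaotic subshift with a dense set of points that are proximal to no other point. We also characterize transitive compact E-systems.

## 1. Introduction

A *system* $(X,T)$ is a continuous surjection of a compact metric space $(X,d)$. As in [HKKZ], $X$ has no isolated points (its subsystems may), and *opene* means open and nonempty. Put
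$$N(x,V)=\{n\ge0:T^nx\in V\},\qquad N(U,V)=\{n\ge 0:U\cap T^{-n}V\ne\varnothing\}.$$
A point is *transitive* if its limit set $\omega(x)$ is the whole space. A transitive system is an *M-system* if its minimal points are dense, and an *E-system* if it has an invariant probability measure of full support.

A pair $(x,y)$ is *proximal* if $\liminf d(T^nx,T^ny)=0$. It is a *δ-Li–Yorke pair* if also $\limsup d(T^nx,T^ny)>\delta$. A set is *δ-scrambled* if any two distinct points of it form such a pair. Call $x$ a *δ-Li–Yorke point* if every neighbourhood of $x$ contains a point forming such a pair with $x$. The system is *Li–Yorke sensitive* if, for some $\delta>0$, every point is a δ-Li–Yorke point. It is *multi-sensitive* if there is $\delta>0$ such that, for any opene $U_1,\dots,U_k$, some $n$ satisfies $\operatorname{diam}T^nU_i>\delta$ for all $i$.

Let $\Omega(x)$ be the set of $z\in X$ such that
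$$N(x,G)\cap N(U,V)\neq\varnothing$$
for every neighbourhood $G$ of $z$ and all opene $U,V$. This is the set $\omega_{\mathcal N_T}(x)$ of [HKKZ]. The system is *transitive compact* if $\Omega(x)\ne\varnothing$ for every $x$.

### Previous results

Akin and Kolyada [AK] proved that weakly mixing systems are Li–Yorke sensitive. The main theorem of [HKKZ] extends this: a transitive compact system is Li–Yorke sensitive, and if it is not proximal it is multi-sensitive and so has positive sequence entropy. Later, [HKKPZ] showed that transitive compact systems are Li–Yorke chaotic. Shao and Ye [SY] proved Li–Yorke sensitivity for minimal systems that are not PI.

A transitive compact M-system is weakly mixing [HKKZ]. So for M-systems the theorem of [HKKZ] does not go beyond [AK], and its authors asked:

> **[HKKZ, Question 2].** Are all non-minimal M-systems Li–Yorke sensitive?

Such systems are sensitive [GW], and even thickly syndetically sensitive [LLW]. To my knowledge, uncountable scrambled sets in them were known only under extra hypotheses. These include a periodic point [HY, Ma], positive entropy [BGKM], or a subsystem $Y$ with $X\times Y$ transitive [AGHSY].

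### New results

**Theorem A.** *Suppose that $\Omega(x_0)\neq\varnothing$ for one transitive point $x_0$.*

1. *Let $0<\delta<\frac12\operatorname{diam}X$. Every $x$ with $\Omega(x)\ne\varnothing$ belongs to a δ-scrambled set $S$ that contains a Cantor subset of each opene set and satisfies $\liminf_n\operatorname{diam}T^nF=0$ for all finite $F\subset S$.*
2. *There are disjoint closed sets $A_0,A_1$ and integers $b_1<b_2<\cdots$ such that $\bigcap_iT^{-b_i}A_{\sigma_i}\neq\varnothing$ for every $\sigma\in\{0,1\}^{\mathbb N}$. Hence the sequence entropy along $(b_i)$ is at least $\log2$, and the system is not tame (see [KL]).*
3. *If the system is not proximal, there are disjoint nonempty closed sets $K_0,K_1$ such that*
$$\bigcap_{i=1}^k\big(N(U_i,G_0)\cap N(U_i,G_1)\big)$$
*is infinite for all open $G_0\supset K_0$, $G_1\supset K_1$ and all opene $U_1,\dots,U_k$. In particular the system is multi-sensitive.*

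This contains the main theorem of [HKKZ]. Its hypothesis is strictly weaker, and (2) covers proximal systems as well. Example 1 is a transitive compact system that is not multi-sensitive and whose maximal sequence entropy is exactly $\log2$. So (2) is sharp and cannot be obtained through multi-sensitivity, and non-proximality is needed in (3).

For non-minimal M-systems we remove transitive compactness altogether. A map is *semi-open* if images of opene sets have nonempty interior.

**Theorem B.** *Let $(X,T)$ be a non-minimal M-system, $M$ a minimal subset, and $0<\delta<\max_xd(x,M)$.*

1. *Every opene set contains a δ-scrambled Cantor set. In particular the system is Li–Yorke chaotic, and δ-Li–Yorke points are dense.*
2. *If $T$ is semi-open, for instance a homeomorphism, the δ-Li–Yorke points form a residual set.*

Nevertheless, the answer to Question 2 is negative.

**Theorem C.** *There is a transitive subshift $X\subset\{-1,0,1\}^{\mathbb Z}$, with dense periodic points and positive entropy, in which the points proximal to no other point are dense. In particular, neither Devaney chaos nor being a non-minimal M-system implies Li–Yorke sensitivity.*

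Thus the exceptional set in Theorem B(2) can be dense. Example 2 shows that both parts of Theorem B fail for E-systems. I do not know whether semi-openness is needed in B(2).

Finally, we extend the characterization of transitive compactness from M-systems to E-systems.

**Theorem D.** *An E-system $X$ is transitive compact if and only if $X\times M_{\rm eq}$ is transitive for every minimal set $M\subset X$. Here $M_{\rm eq}$ is the maximal equicontinuous factor of $M$.*

## 2. Standard tools

**Mycielski's theorem** [Ke, 19.1]. Let $F$ be a nonempty compact metric space without isolated points, and let $R_k\subset F^k$ be residual for each $k\geq1$. Then there is a set $S\subset F$, containing a Cantor subset of each opene set, such that every $k$-tuple of distinct points of $S$ lies in $R_k$.

**Minimal sets.** A minimal point visits each open set meeting its orbit closure along a syndetic set of times. Every point is proximal to a minimal point (Auslander–Ellis). A system is proximal if and only if its only minimal set is a fixed point [AK].

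Factor maps $\pi:Y\to M$ between minimal systems are semi-open. Indeed, if $O\subset Y$ is closed with nonempty interior, finitely many sets $T^{-i}O$ cover $Y$. So some $T^{-i}\pi(O)$ has nonempty interior. Minimal maps are semi-open [KST], so $\pi(O)$ has nonempty interior too.

**Ultrafilters** [HS]. The semigroup $\beta\mathbb N$, written multiplicatively, acts on every system by $qx=q\text{-}\lim T^nx$. The maps $q\mapsto qx$ and $q\mapsto qv$ are continuous. We use the following facts.

* Every nonempty closed subsemigroup contains an idempotent. Idempotents are non-principal.
* The union $\mathcal K$ of the minimal left ideals is a two-sided ideal, and so is $\overline{\mathcal K}$. Minimal left ideals are closed. If $q\in\mathcal K$, then $qx$ is always a minimal point.
* If $A$ is closed and $TA\subset A$, then $\{q:qx\in A\}$ is empty or a closed left ideal.

If $L$ is a closed left ideal and $w$ is a minimal point, then
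$$w\in Lw, \tag{2.1}$$
because $Lw$ is a nonempty closed forward invariant subset of the minimal set containing $w$.

## 3. Proof of Theorem A

Each $\Omega(x)$ is closed. It is forward invariant because
$$1+\big(N(x,T^{-1}G)\cap N(U,T^{-1}V)\big)\subset N(x,G)\cap N(U,V).$$
Part (a) of the next lemma is essentially [HKKZ, Lemma 3.1]. Part (b) localizes Furstenberg's intersection argument [F].

**Lemma 1.** *Let $x\in X$, and let $G,G_1,\dots,G_k$ be open sets meeting $\Omega(x)$.*

*(a) $N(T^ax,G)\cap N(U,V)$ is infinite for all $a\geq 0$ and opene $U,V$.*

*(b) If the open set $V$ meets the orbit of $x$, and $U_0,\dots,U_k$ are opene, there are opene $U',V'$ with*
$$N(U',V')\subset N(U_0,V)\cap\bigcap_{i=1}^kN(U_i,G_i).$$

*Proof.* (a) Suppose that $E=N(x,G)\cap N(U,V)$ is finite. Choose $y\in U$ and $v\in V\setminus\{T^ny:n\in E\}$. Shrinking $U$ and $V$ around $y$ and $v$ makes the intersection empty, a contradiction. This proves the case $a=0$. In general, if $n\ge a$ lies in $N(x,G)\cap N(T^{-a}U,V)$, then $n-a\in N(T^ax,G)\cap N(U,V)$.

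(b) Fix $a$ with $T^ax\in V$. By (a), we can choose successively
$$n_i\in N(T^ax,G_i)\cap N\Big(U_0\cap\bigcap_{j<i}T^{-n_j}U_j,\ U_i\Big).$$
The sets $U'=U_0\cap\bigcap_iT^{-n_i}U_i$ and $V'=V\cap\bigcap_iT^{-n_i}G_i$ are opene; the second contains $T^ax$. If $y\in U'$ and $T^ny\in V'$, then $T^{n_i}y\in U_i$ and $T^nT^{n_i}y\in G_i$. ∎

For $x=x_0$, part (b) applies to every opene $V$.

**Proof of (1).** Fix $z\in\Omega(x)$. For an open $G\ni z$ and opene $U_1,\dots,U_k$, apply (b) with $U_0=V=X$ and then (a). This shows that $N(x,G)\cap\bigcap_iN(U_i,G)$ is infinite. By Baire's theorem, a generic $(y_1,\dots,y_k)$ satisfies
$$(z,\dots,z)\in\omega(x,y_1,\dots,y_k).$$

Choose $v$ with $d(z,v)\ge\frac12\operatorname{diam}X$. By (a), a generic $y$ satisfies $(z,v)\in\omega(x,y)$.

Choose $z_0\in\Omega(x_0)$ and $v_0$ with $d(z_0,v_0)\ge\frac12\operatorname{diam}X$. By (b) for $x_0$, a generic pair satisfies $(v_0,z_0)\in\omega(y,y')$.

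Apply Mycielski's theorem to these residual relations, and add $x$ to the resulting set.

**Proof of (3).** If $\Omega(x_0)$ contains distinct points $z_0,z_1$, take $K_i=\{z_i\}$ and apply (b).

Otherwise $\Omega(x_0)=\{p\}$, and $p$ is fixed. Since the system is not proximal, there is a minimal set $K_1$ disjoint from $K_0=\{p\}$. Choose $a_i$ with $T^{a_i}x_0\in U_i$, and put
$$U_0=\bigcap_iT^{-a_i}U_i\ni x_0,\qquad V=\bigcap_iT^{-a_i}G_1\supset K_1.$$
Then $N(U_0,V)\subset\bigcap_iN(U_i,G_1)$. By (b), $N(U_0,V)\cap\bigcap_iN(U_i,G_0)$ is infinite.

**Proof of (2).** By compactness it suffices to find open sets $A_0,A_1$ with disjoint closures for which all the finite intersections are nonempty.

If the system is not proximal, take such neighbourhoods of $K_0$ and $K_1$. Given $b_1,\dots,b_k$, apply (3) to the $2^k$ opene sets $\bigcap_{i\le k}T^{-b_i}A_{\sigma_i}$ to obtain $b_{k+1}$.

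If the system is proximal, then $\Omega(x_0)$ contains the fixed point $p$. Take opene $A_0$ and $A_1\ni p$ with disjoint closures. We construct $b_1<b_2<\cdots$, opene sets $W_k$, open sets $H_k\ni p$, and integers $c_\sigma\ge0$ for $\sigma\in\{0,1\}^k$, such that
$$T^{c_\sigma}W_k\subset A_0,\qquad T^{c_\sigma}H_k\subset A_1,\qquad T^{c_\sigma+b_i}W_k\subset A_{\sigma_i}\quad(i\le k). \tag{3.1}$$
Start with $W_0=A_0$, $H_0=A_1$ and $c_\varnothing=b_0=0$. Given stage $k$, Lemma 1(b) provides $b>b_k$ in $N(W_k,W_k)\cap N(W_k,H_k)$. By transitivity, choose
$$a\in N(W_k\cap T^{-b}W_k,\ W_k\cap T^{-b}H_k).$$
Then
$$W_{k+1}=\{y:\ y,\,T^ay,\,T^by\in W_k,\ \ T^{a+b}y\in H_k\}$$
is opene. Put $b_{k+1}=b$, $H_{k+1}=H_k\cap T^{-a}H_k$, $c_{\sigma0}=c_\sigma$ and $c_{\sigma1}=c_\sigma+a$.

The inclusions of (3.1) with $i=k+1$ follow from $T^bW_{k+1}\subset W_k$ and $T^{a+b}W_{k+1}\subset H_k$. The others follow from $W_{k+1}\cup T^aW_{k+1}\subset W_k$ and $H_{k+1}\cup T^aH_{k+1}\subset H_k$. Finally, (3.1) gives
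$$\varnothing\neq T^{c_\sigma}W_k\subset\bigcap_{i\le k}T^{-b_i}A_{\sigma_i}.\qquad∎$$

## 4. Proof of Theorem B

We replace $X$ by an M-system that fibres over $M$ and has a section, and then work inside one fibre. Auxiliary M-systems are also used to obtain chaos in minimal systems; see [D]. The use of comparable idempotents to produce a recurrent proximal pair follows [AAG].

**Lemma 2.** *There is an M-system $W\subset X\times M$ that projects onto $X$ and contains $\Delta_M=\{(m,m):m\in M\}$.*

*Proof.* Let $x$ be a transitive point. Every minimal point $y$ equals $qx$ for some $q$. By (2.1), $y=ry$ for some $r\in\mathcal K$, so $y=rqx\in\mathcal Kx$. Minimal points are dense, so $\overline{\mathcal K}x=X$. Hence $\{v\in\overline{\mathcal K}:vx=x\}$ is a nonempty closed subsemigroup. Let $v$ be an idempotent in it.

The set $\{q\in(\beta\mathbb N)v:qx\in M\}$ is nonempty, because $q'vx=q'x$ for all $q'$. It is a closed left ideal, so it contains an idempotent $u$, and $uv=u$. Put $w=(x,vux)\in X\times M$. Then
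$$vw=w,\qquad uw=(ux,ux)\in\Delta_M.$$

Let $W$ be the forward orbit closure of $w$. Since $w$ is recurrent, $W=\omega(w)$ is a transitive system. It projects onto $X$. It meets the minimal set $\Delta_M$, so it contains it. Finally, $w=vw\in\overline{\mathcal Kw}$ is a limit of minimal points of $W$. The same then holds along the orbit of $w$, so minimal points are dense in $W$. ∎

Let $\pi:W\to M$ be the second projection. Every opene $O\subset W$ meets a minimal set $Y$, and $\pi(O\cap Y)$ has nonempty interior in $M$. In particular $\pi$ is semi-open.

**Lemma 3.** *For generic $m\in M$, the minimal points of $W$ are dense in $\pi^{-1}(m)$, and the transitive points of $W$ are residual in $\pi^{-1}(m)$.*

*Proof.* Let $D\subset W$ be either the set of minimal points or an open dense set. For each opene $O\subset W$, the set $H_O=\operatorname{int}\pi(O\cap D)$ is nonempty. Applying this to $O\cap\pi^{-1}G$, for each open $G$ meeting $\pi(O)$, gives $\pi(O)\subset\overline{H_O}$.

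Let $O$ range over a countable base, and take $m$ outside all the nowhere dense sets $\overline{H_O}\setminus H_O$. If $O$ meets $\pi^{-1}(m)$, then $m\in H_O$, so $O\cap D$ meets $\pi^{-1}(m)$. Thus $D$ is dense in a generic fibre.

The transitive points form a countable intersection of open dense sets, so the lemma follows. ∎

**Proof of (1).** Let $U\subset X$ be opene. The set $\pi(W\cap(U\times M))$ has nonempty interior, so it contains a point $m$ as in Lemma 3. Put
$$F=\{y\in X:(y,m)\in W\}.$$
Then $F$ is compact and meets $U$. Since $W$ is not minimal, none of its points is both minimal and transitive. So $F$ has two disjoint dense subsets, and hence no isolated points.

For $\varepsilon>0$, consider the open subset
$$R_\varepsilon=\{(y,y')\in F^2:\ d(T^ny,y)<\varepsilon\text{ and }d(T^ny',m)<\varepsilon\text{ for some }n\}$$
of $F^2$. We claim that it is dense.

Take $y,y'\in F$ with $(y,m)$ minimal and $(y',m)$ transitive in $W$. Such pairs are dense in $F^2$. The set $L=\{q:q(y',m)\in\Delta_M\}$ is a nonempty closed left ideal. By (2.1), some $q\in L$ fixes $(y,m)$. Then
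$$qy=y,\qquad qy'=qm=m,$$
so $(y,y')\in R_\varepsilon$. This proves the claim.

Consequently, for a generic pair $(y,y')\in F^2$, the point $(y,m)$ is transitive in $W$ and lies in the orbit closure of $(y,y')$. For such a pair,
$$\omega(y,y')\supset\omega(y,m)=W.$$
Now $W$ contains $\Delta_M$. It also contains a point $(x',m')$ with $d(x',m')\ge d(x',M)>\delta$. So $(y,y')$ is a δ-Li–Yorke pair. Mycielski's theorem gives a δ-scrambled Cantor set in $F\cap U$. Every point of this set is a δ-Li–Yorke point.

**Proof of (2).** Let $U$ be opene, and choose a minimal set $Y$ meeting $U$. The set
$$A(U)=\{x\in U:\ x\text{ is proximal to a point of }Y\cap U\}$$
is a projection of a $G_\delta$ set. It is therefore analytic and has the Baire property [Ke, 21.6].

Let $x$ be any transitive point. Choose an idempotent $u$ in the closed left ideal $\{q:qx\in Y\}$, and put $y=ux$. Then $u(x,y)=(y,y)$. So $(x,y)$ is proximal and its orbit closure contains $\Delta_Y$. Hence $(T^nx,T^ny)\in U\times U$ for some $n$, and so $T^nx\in A(U)$.

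Thus $\bigcup_nT^{-n}A(U)$ is residual. Preimages of meagre sets under a continuous semi-open map are meagre, so $A(U)$ is not meagre. It is therefore residual in some opene subset of $U$.

Apply this to all $U$ of diameter less than $\varepsilon$. It follows that a generic $x$ is proximal to a minimal point within distance $\varepsilon$. Hence a generic $x$ is transitive and is a limit of minimal points proximal to it.

Fix such an $x$, and choose $\delta'$ and $k$ with $d(T^kx,M)>\delta'>\delta$. If the minimal point $y$ is close enough to $x$, then $d(T^ky,M)>\delta'$, so $\{n:d(T^ny,M)>\delta'\}$ is syndetic. For each $\eta>0$ the set $\{n:d(T^nx,M)<\eta\}$ is thick, because $M\subset\omega(x)$. These two sets have infinite intersection. Therefore $\limsup d(T^nx,T^ny)\ge\delta'>\delta$, and $x$ is a δ-Li–Yorke point. ∎

## 5. Proof of Theorem C

The points of the subshift will be Toeplitz sequences of signs with some letters replaced by $0$. Enough erasures produce periodic points. A rule on the erasures produces the points with no proximal partner.

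Given integers $p_0=1$ and $p_{k+1}=r_kp_k$, a *grid* is a sequence $\mathcal P=(\mathcal P_k)$ of partitions of $\mathbb Z$ into intervals of length $p_k$, with $\mathcal P_k$ refining $\mathcal P_{k+1}$. Grids form a compact space on which the shift is an odometer. For $l\le k$, a word of length $p_k$ is cut into consecutive *$l$-blocks* of length $p_l$. For a word $C$ of length $p_j$ and $l\ge j$, write $C^{(l)}$ for $C$ repeated $p_l/p_j$ times.

### Masks

We define sets $\mathcal A_k\subset\{0,1\}^{p_k}$, starting with $\mathcal A_0=\{0,1\}$. Given $\mathcal A_0,\dots,\mathcal A_k$, put
$$N_k=\sum_{j\le k}|\mathcal A_j|,\qquad r_k=2^{k+2}N_k.$$
Give the words $C\in\bigcup_{j\le k}\mathcal A_j$ distinct numbers $s(C)\in\{2,\dots,N_k+1\}$, keeping the numbers assigned at earlier stages.

Let $\mathcal A_{k+1}$ consist of the concatenations $B=B_1\cdots B_{r_k}$, with $B_i\in\mathcal A_k$, that satisfy the following rule.

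> **(R)** For all $j\le l\le k$ and $C\in\mathcal A_j$: if $C^{(l)}$ is an $l$-block of $B$, then it is an $l$-block of $B_{s(C)}$.

The rule holds when all the $B_i$ are equal. Hence $C^{(l)}\in\mathcal A_l$ whenever $C\in\mathcal A_j$ and $l\ge j$.

The rule also holds when $B_{s(C)}=C^{(k)}$ for every $C$, however the other $r_k-N_k$ slots are filled from $\mathcal A_k$. This has two consequences. First,
$$|\mathcal A_{k+1}|\ge|\mathcal A_k|^{r_k-N_k}. \tag{5.1}$$
Second, since $r_k>3N_k+1$, for $i=0,1$ there is a word $E_k^i\in\mathcal A_{k+1}$ that ends in the letter $i$ and in which every $A\in\mathcal A_k$ occupies two consecutive slots other than the last.

### Signs

Put $t_0^\pm=\pm1$ and
$$t_{k+1}^\pm=\underbrace{t_k^+t_k^-t_k^+\cdots t_k^-t_k^+}_{r_k-1\text{ alternating blocks}}\ t_k^\pm .$$
By induction, $t_k^+$ and $t_k^-$ differ only in their last letters, which are $+1$ and $-1$ respectively.

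Consider triples $(t,e,\mathcal P)$ with $t\in\{\pm1\}^{\mathbb Z}$, $e\in\{0,1\}^{\mathbb Z}$ and $\mathcal P$ a grid. Call a triple *admissible* if $t|_I\in\{t_k^+,t_k^-\}$ and $e|_I\in\mathcal A_k$ for all $k$ and all $I\in\mathcal P_k$. Admissible triples form a compact shift-invariant set.

The right endpoints of the intervals of $\mathcal P_k$ form a residue class $Q(\mathcal P_k)$ modulo $p_k$. Every admissible triple has the following property.

> **(S)** The sequence $t$ is constant on each residue class modulo $p_k$ other than $Q(\mathcal P_k)$. It takes both signs on any $r_k$ consecutive elements of $Q(\mathcal P_k)$.

The second assertion holds because any $r_k$ consecutive intervals of $\mathcal P_k$ include a first slot and a second slot.

### The subshift

For $C\in\mathcal A_j$, define intervals $I_j=[0,p_j)\subset I_{j+1}\subset\cdots$ by requiring $I_k$ to be the $s(C)$-th of the $r_k$ equal subintervals of $I_{k+1}$. Since $1<s(C)<r_k$, they exhaust $\mathbb Z$. They determine a grid $\mathcal P^C$.

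Let $\sigma=+$ if $s(C)$ is odd, and $\sigma=-$ otherwise. The conditions
$$t^C|_{I_k}=t_k^\sigma,\qquad e^C|_{I_k}=C^{(k)}\qquad(k\ge j)$$
are consistent and define an admissible triple. Let $a_C=t^C\cdot e^C$ be the coordinatewise product.

Let $X$ be the closure of the union of the shift orbits of all the $a_C$. By compactness, every point of $X$ equals $t\cdot e$ for some admissible triple.

The point $a_{E_k^i}$ contains both words $t_k^\pm\cdot A$ for every $A\in\mathcal A_k$. Every word of $X$ occurs in some $a_C$, hence in $t_k^\sigma\cdot C^{(k)}$ for all large $k$. Therefore:

> **(D)** Every word of $X$ occurs in both $a_{E_k^0}$ and $a_{E_k^1}$ for all large $k$.

If $C$ ends in $0$, then $a_C$ is periodic by (S). So by (D), any two words of $X$ occur in a common periodic point. Thus $X$ is transitive and has dense periodic points.

There are at least $|\mathcal A_k|$ words of length $p_k$ in $X$. By (5.1), the entropy is at least $\log2\cdot\prod_{k\ge0}(1-2^{-k-2})>0$. In particular $X$ is infinite, has no isolated points, and is not minimal.

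### Points with no proximal partner

By (D), the orbits of the points $a_C$ with $C$ ending in $1$ have dense union. The following lemma therefore completes the proof.

**Lemma 4.** *If $C\in\mathcal A_j$ ends in $1$ and $y\in X$ is proximal to $a_C$, then $y=a_C$.*

*Proof.* Write $y=t\cdot e$ with $(t,e,\mathcal P)$ admissible. The sequences $y$ and $a_C$ agree on arbitrarily long intervals.

Fix $k\ge j$. Since $C$ ends in $1$, we have $a_C=t^C$ on $Q(\mathcal P_k^C)$. By (S) for $t^C$, the sequence $y$ takes both values $+1$ and $-1$ on this residue class. Hence so does $t$. By (S) for $t$, we get $Q(\mathcal P_k)=Q(\mathcal P_k^C)$. Thus $\mathcal P=\mathcal P^C$.

Since $I_k$ occupies slot $s(C)<r_k$ of $I_{k+1}$, it follows that $t|_{I_k}=t_k^\sigma$ for all $k\geq j$. So $t=t^C$.

Now fix $l\ge j$. The sequences $e=|y|$ and $e^C=|a_C|$ agree on some interval of $\mathcal P_l$. That interval lies in $I_k$ for some $k\ge l$, so $C^{(l)}$ is an $l$-block of $e|_{I_k}$. If $k>l$, rule (R) shows that it is also an $l$-block of $e|_{I_{k-1}}$. Descending to level $l$ gives $e|_{I_l}=C^{(l)}$. As $l$ was arbitrary, $e=e^C$. ∎

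## 6. Proof of Theorem D

Suppose that $X$ is transitive compact and $M\subset X$ is minimal. For $m\in M$, the set $\Omega(m)$ is a nonempty closed forward invariant subset of $M$, so it equals $M$. Hence $X\times M$ is transitive, and so is its factor $X\times M_{\rm eq}$.

Conversely, assume the condition. Let $x\in X$, and let $m$ be a minimal point proximal to $x$. Let $M$ be its orbit closure and $\pi:M\to M_{\rm eq}$ the factor map. We show that $m\in\Omega(x)$.

Fix $\varepsilon>0$ and opene $U,V\subset X$, and put $G=B(m,\varepsilon)\cap M$. Give $M_{\rm eq}$ an invariant metric. The set $\pi(G)$ contains a ball $B(o,2\eta)$. By hypothesis there is
$$c\in N(U,V)\cap N\big(B(\pi m,\eta),B(o,\eta)\big).$$
Then $m'=T^cm$ satisfies $\pi(m')\in\pi(G)$. The set $W=U\cap T^{-c}V$ is opene, and $c+N(W,W)\subset N(U,V)$.

Let $\mu$ be an invariant measure of full support. Splitting the spectral measure of $1_W$ into its atomic and continuous parts gives
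$$\mu(W\cap T^{-n}W)=\sum_j\alpha_j\lambda_j^n+g(n).$$
Here $|\lambda_j|=1$, $\alpha_j\ge0$ and $0<\mu(W)^2\le\sum_j\alpha_j\le1$. By Wiener's theorem, $\{n:|g(n)|\ge\theta\}$ has upper Banach density zero for each $\theta>0$.

Keeping finitely many atoms, we obtain a torus $K$, an element $\gamma\in K$ and an open neighbourhood $O$ of $0$ with the following property:
$$\{n\ge0:n\gamma\in O\}\setminus N(W,W)\ \text{ has upper Banach density zero.} \tag{6.1}$$

Let $Y$ be the orbit closure of $(m',0)$ in $M\times K$ under $(z,h)\mapsto(Tz,h+\gamma)$. The $K$-translates of any one minimal set are minimal and cover $M\times K$. So $Y$ is minimal, and its fibres over $M$ are cosets of the closed subgroup $H=\{h:Y+h=Y\}$.

The resulting map $M\to K/H$ has closed graph and intertwines $T$ with a rotation. It therefore factors through $\pi$. Since $\pi(m')\in\pi(G)$, the set $Y$ meets $G\times\{0\}$. Hence
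$$\{n:T^nm'\in G,\ n\gamma\in O\}$$
is syndetic.

The set $\{n:d(T^{n+c}x,T^{n+c}m)<\varepsilon\}$ is thick, by proximality. Its intersection with this syndetic set has positive upper Banach density. By (6.1), the intersection contains some $n\in N(W,W)$. Then $n+c\in N(x,B(m,2\varepsilon))\cap N(U,V)$. ∎

## 7. Sharpness

**The hypothesis of Theorem A is strictly weaker than transitive compactness.** In the subshift of Theorem C, each $N(U,V)$ is syndetic, because periodic points are dense. A transitive point $x_0$ visits each neighbourhood of the fixed point $0^\infty$ along a thick set. So $0^\infty\in\Omega(x_0)$. But the system is not Li–Yorke sensitive, and hence not transitive compact. This also shows that the condition $\Omega(x)\neq\varnothing$ cannot be dropped from A(1).

Both remaining examples come from a rank-one construction. Take $r_k\ge4$, $p_0=1$ and $p_{k+1}=r_kp_k$. Put
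$$B_0=1,\qquad B_{k+1}=0^{p_k}\,B_k^{\,r_k-2}\,0^{p_k}.$$
Let $I_0=\{0\}$, and let $I_k$ be the second of the $r_k$ equal subintervals of $I_{k+1}$. These intervals determine a grid $\mathcal P^*$ and a point $b\in\{0,1\}^{\mathbb Z}$ with $b|_{I_k}=B_k$.

The point $(b,\mathcal P^*)$ is recurrent along $(p_k)$. Let $\widehat Y$ be its orbit closure, and let $Y$ be the orbit closure of $b$. Both systems are transitive, non-minimal and without isolated points. For $(y,\mathcal P)\in\widehat Y$, every interval of $\mathcal P_k$ carries either $B_k$ or $0^{p_k}$ in $y$.

**Example 1.** *For $r_k=4$, the subshift $Y$ is transitive compact, is not multi-sensitive, and has maximal sequence entropy $\log 2$.*

The support of $b$ consists of the finite sums $\sum\epsilon_i4^i$ with $\epsilon_i\in\{0,1\}$.

*Transitive compactness.* Put $W_k=\{y:y|_{I_k}=B_k\}$. The set $N(W_k,W_k)$ contains the $(3^{l-k}-1)/2$ positive numbers $\sum_{k\le i<l}\epsilon_i4^i$ with $\epsilon_i\in\{-1,0,1\}$. Given opene $U,V$, choose $i,j,k$ with $T^iW_k\subset U$ and $T^jW_k\subset V$. Translating these numbers by $j-i$ shows that
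$$|N(U,V)\cap[0,4^l]|\ge c\,3^l$$
for some $c>0$ and all large $l$.

On the other hand, a word of $Y$ of length $4^l$ has at most $2^{l+1}$ ones. So for $y\in Y$ and a neighbourhood $G$ of $0^\infty$, only $O(2^l)$ times $n\le4^l$ satisfy $T^ny\notin G$. Hence $0^\infty\in\Omega(y)$.

*Failure of multi-sensitivity.* Let $U=\{y:y_0=1\}$. The integers $n$ with $y_n=1$ for some $y\in U$ occupy at most $3^l$ residue classes modulo $4^l$. So for each $\delta>0$, the set $\{n\in\mathbb Z:\operatorname{diam}T^nU>\delta\}$ occupies $O(3^l)$ classes, and misses a class when $l$ is large. The sets $T^{-i}U$, $0\le i<4^l$, then never have images of diameter greater than $\delta$ simultaneously.

*Sequence entropy.* Fix a length $L$, and choose $k$ with $4^{k-1}\ge L$. There are $4^k$ possible partitions $\mathcal P_k$. Given $\mathcal P_k$, a window of length $L$ inside one interval shows at most two words, and a window crossing a boundary shows only zeros. So any $n$ prescribed windows show at most $4^k2^n$ patterns. Every sequence entropy is therefore at most $\log2$, and Theorem A(2) shows that this value is attained.

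**Example 2.** *For $r_k=4^{k+1}$, the system $\widehat Y$ is a non-minimal E-system in which each point is proximal to at most one other point.*

Put $c=\prod_k(1-2/r_k)>0$. The clopen sets
$$\{(y,\mathcal P):\mathcal P_k=\mathcal P_k^*,\ y|_{I_k}=B_k\}$$
form a neighbourhood base at $(b,\mathcal P^*)$. Among the times in $I_l$, this point visits the $k$-th set $\prod_{k\le i<l}(r_i-2)\ge c\,p_l/p_k$ times. A limit of the empirical measures along the $I_l$ is thus invariant and has the transitive point $(b,\mathcal P^*)$ in its support. So it has full support.

Proximal points have the same grid, since odometers are distal. Let $(y,\mathcal P)\in\widehat Y$ with $y_n=1$ for some $n$. The interval of $\mathcal P_k$ containing $n$ carries $B_k$, and it extends at least $p_{k-1}$ places on each side of $n$. So these intervals exhaust $\mathbb Z$, and for all large $k$ the interval of $\mathcal P_k$ containing $0$ carries $B_k$. This determines $y$ from $\mathcal P$. Hence at most two points of $\widehat Y$ lie over each grid.
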